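# A short proof of the Dan–Guo–Huang theorem on symbol curves of analytic Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dan, Guo and Huang proved that four integer invariants of a meromorphic symbol coincide, and used this to characterize the totally Abelian Toeplitz operators with such symbols. We give a short, self-contained proof. The relevant Blaschke product is given by an explicit formula, and its key property follows from the open mapping theorem on a compact set. The proof also applies to symbols with a countable compact set of singularities.

## 1. The theorem and its background

Let $\mathbb D$ be the open unit disk, $\mathbb T$ its boundary, and $\widehat{\mathbb C}$ the Riemann sphere. For a nonconstant function $\phi$ holomorphic near $\overline{\mathbb D}$, define:

- $n(\phi)$, the least winding number of $\phi|_{\mathbb T}$ about a point of $\phi(\mathbb D)\setminus\phi(\mathbb T)$;
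- $b(\phi)$, the largest order of a finite Blaschke product $A$ such that $\phi=g\circ A$ for some $g\in H^\infty(\mathbb D)$;
- $o(\phi)$, the number of continuous maps $\rho:\mathbb T\to\mathbb T$ with $\phi\circ\rho=\phi$;
- $N(\phi)$, the least number of points in a nonempty fibre of $\phi|_{\mathbb T}$.

We say that $\phi$ has the *finite self-intersection* (FSI) property if all but finitely many points of $\mathbb T$ are alone in their fibre of $\phi|_{\mathbb T}$. Let $T_\phi$ be multiplication by $\phi$ on $\mathcal H$, which is either the Hardy space $H^2(\mathbb D)$ or the Bergman space $L^2_a(\mathbb D)$. An operator is *totally Abelian* if its commutant is commutative.

**Theorem** (Dan–Guo–Huang [4, Theorems 4.1, 1.5 and 1.3]). *Let $\phi$ be a nonconstant meromorphic function on $\mathbb C$ with no pole in $\overline{\mathbb D}$.*

*(a) We have $\phi=\psi\circ B$ on $\overline{\mathbb D}$, where $B$ is a finite Blaschke product, and $\psi$ is holomorphic near $\overline{\mathbb D}$ and has the FSI property.*

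*(b) $n(\phi)=b(\phi)=o(\phi)=N(\phi)=\operatorname{order}B$.*

*(c) $T_\phi$ is totally Abelian $\iff$ $\phi$ has the FSI property $\iff$ $N(\phi)=1$.*

### Earlier work

Quine [8] proved (a) for polynomials. Quantitative results for Laurent polynomials and rational functions are in [7]. Baker, Deddens and Ullman [1] proved $n(\phi)=b(\phi)$ for entire functions. Thomson [9] and Cowen [3] showed, for a class of symbols containing ours, that $T_\phi$ has the same commutant as $T_B$ for a finite Blaschke product $B$.

The only proof of the full theorem that I know is the one in [4]. It constructs $B$ as a product of local inverses of $\phi$, continued analytically along paths. In the numbering of the arXiv version, this requires:

- existence of the continuations (Lemma 3.5);
- their boundedness, with a long separate argument for transcendental $\phi$ (Lemmas 3.6–3.7);
- an analysis of exceptional fibres, monodromy and removable singularities (3.8–3.10).

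That proof also uses a study of the symmetry group (Section 2), a lemma for passing from countably many to finitely many self-intersections (Lemma 4.3), and the Cowen–Thomson theorem.

### What is new

We write $B$ down at the start. After a rotation and translation, $\phi(\overline{\mathbb D})$ lies in the closed right half-plane and touches its boundary at $0$. Let $\xi_1,\dots,\xi_m$ be the zeros of $\phi$ on $\mathbb T$. For all but countably many choices of the rotation, one can take

$$
B=\frac{R-1}{R+1},\qquad R(z)=\sum_{j=1}^m\frac1{2|\phi'(\xi_j)|}\,\frac{\xi_j+z}{\xi_j-z}. \tag{1}
$$

The function $R$ has the same principal parts as $1/\phi$ at the $\xi_j$. As a result, the poles of $R(z)$ and $R(w)$ cancel on a compact set that contains all self-intersection pairs $(z,w)$. The open mapping theorem then makes $R(w)-R(z)$ locally constant near these pairs.

This argument needs no continuation along paths and no distinction between rational and transcendental symbols. It uses none of the results listed above. It also gives a more general theorem (Section 6).

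Several ingredients have precedents. Pairing $\phi(z)=\phi(w)$ with its reflection in $\mathbb T$ goes back to Quine. Using a boundary value of $\phi(\mathbb D)$ to confine solutions to $\mathbb T$ is an idea from [4]. Formula (1) has the form of the Herglotz representation of a Clark measure [2].

### Conventions

"Countable" includes finite. We use the standard fact that a Blaschke product $B$ of order $m\ge1$ restricts to an $m$-sheeted covering $\mathbb T\to\mathbb T$, with $B'\ne0$ on $\mathbb T$. The continuous maps $\rho:\mathbb T\to\mathbb T$ with $B\circ\rho=B$ are its *deck transformations*. There are $m$ of them, and they act simply transitively on each fibre.

## 2. The Blaschke product

Put
$$C=\{(z,w)\in\mathbb T^2:\phi(z)=\phi(w)\}.$$

We begin with an elementary case of the Julia–Hopf boundary lemma. Let $f$ be nonconstant and holomorphic near $\overline{\mathbb D}$, with $\operatorname{Re}f\ge0$ on $\overline{\mathbb D}$. Then every zero $\xi\in\overline{\mathbb D}$ of $f$ satisfies

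$$\xi\in\mathbb T,\qquad \xi f'(\xi)<0. \tag{2}$$

Indeed, $\xi\in\mathbb T$ because $f$ is open. Write $f(\xi(1-t))=ct^k+O(t^{k+1})$ with $c\neq0$. If $\operatorname{Re}t>0$, then $\xi(1-\varepsilon t)\in\mathbb D$ for small $\varepsilon>0$, so $\operatorname{Re}(ct^k)\ge0$. This forces $k=1$ and $c>0$, which gives (2).

For each $\alpha\in\mathbb T$, choose a point $\zeta_\alpha$ minimizing $\operatorname{Re}(\alpha\phi)$ on $\overline{\mathbb D}$. Applying (2) to $\alpha(\phi-\phi(\zeta_\alpha))$ gives $\alpha\zeta_\alpha\phi'(\zeta_\alpha)<0$. Hence different $\alpha$ give different $\zeta_\alpha$. Since $C$ has only countably many isolated points, we can fix $\alpha$ so that $\zeta_\alpha$ is not the first coordinate of any of them.

Replace $\phi$ by $\alpha(\phi-\phi(\zeta_\alpha))$. This affects neither $C$ nor the assertions of the theorem. Let
$$Z=\{\xi_1,\dots,\xi_m\},\qquad \xi_1=\zeta_\alpha,$$
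be the set of zeros of $\phi$ in $\overline{\mathbb D}$. By (2), these zeros are simple, lie on $\mathbb T$, and satisfy $\xi_j\phi'(\xi_j)=-|\phi'(\xi_j)|$. By the choice of $\alpha$,

$$\text{each }(\xi_1,\xi_j)\text{ is a non-isolated point of }C. \tag{3}$$

Define $R$ and $B$ by (1). The rational function $R$ has degree $m$. It maps $\mathbb D$ into the right half-plane and $\mathbb T$ into the circle $L=i\mathbb R\cup\{\infty\}$. So $B$ is a Blaschke product of order $m$, and $R:\mathbb T\to L$ is a covering with real-analytic local inverses.

The residue of $R$ at $\xi_j$ is $-\xi_j/|\phi'(\xi_j)|=1/\phi'(\xi_j)$. Therefore

$$H=R-1/\phi\quad\text{is holomorphic near }Z. \tag{4}$$

## 3. Two lemmas

**Lemma 1.** *Every point of $C$ has a neighbourhood in $C$ on which $R(w)=R(z)+c$ for some constant $c\in\mathbb C$. Here $\infty+c=\infty$.*

*Proof.* The function $\tilde\phi(z)=\overline{\phi(1/\bar z)}$ is meromorphic on $\widehat{\mathbb C}\setminus\{0\}$ and equals $\bar\phi$ on $\mathbb T$. Let $K$ be the set of $(z,w)\in\widehat{\mathbb C}^2$ that satisfy both of the following conditions, with values taken in $\widehat{\mathbb C}$:

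(i) if $z,w\ne\infty$, then $\phi(z)=\phi(w)$;

(ii) if $z,w\neq0$, then $\tilde\phi(z)=\tilde\phi(w)$.

Each condition fails on an open set, so $K$ is compact. Let $K_0$ be the set of points of $K$ with a coordinate equal to $0$ or $\infty$. Then $C\subset K\setminus K_0$. The set $K_0$ is countable. For example, $(0,w)\in K$ forces $w=\infty$ or $\phi(w)=\phi(0)$, and the other cases are symmetric.

*Step 1: the poles cancel.* Let $(z,w)\in K$ with $z\in Z$. If $1<|w|\le\infty$, then (ii) makes $1/\bar w$ a zero of $\phi$ in $\mathbb D$, which is impossible. So $|w|\le1$, and (i) gives $w\in Z$. By symmetry, $z\in Z\iff w\in Z$ on $K$.

Thus
$$h(z,w)=R(w)-R(z)$$
is finite on $K\setminus Z^2$. Near $Z^2$ it equals $H(w)-H(z)$, by (i). By (4), it extends to a function $h:K\to\mathbb C$ that is locally the restriction of a holomorphic function. In particular, $h(K)$ is compact. It suffices to show that $h$ is locally constant on $K\setminus K_0$.

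*Step 2: if $p\in K\setminus K_0$ and $h$ is not constant near $p$, then $h(p)$ is an interior point of $h(K)$.* Write $p=(z_0,w_0)$, and choose $p_k\to p$ in $K$ with $h(p_k)\ne h(p)$.

In suitable local coordinates $u$ and $v$, centred at $z_0$ and $w_0$, the equation $\phi(z)=\phi(w)$ reads $u^r=v^s$ with $r,s\ge1$. This is the local normal form of $\phi-\phi(z_0)$, or of $1/\phi$ if $z_0$ is a pole. The solutions near $p$ are parametrized by the finitely many maps
$$t\mapsto(u,v)=(t^s,\omega t^r),\qquad\omega^s=1.$$
After passing to a subsequence, $p_k=\gamma(t_k)$ for one such map $\gamma(t)=(z(t),w(t))$, where $0\neq t_k\to0$.

The meromorphic functions $\tilde\phi(z(t))$ and $\tilde\phi(w(t))$ agree at $t_k$ for all large $k$, hence for all small $t$. So $\gamma(t)\in K$ for small $t$. The function $h\circ\gamma$ is holomorphic and nonconstant, and the open mapping theorem proves the claim.

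*Step 3: $h(K)$ has no interior point.* Since $K$ has a countable base, $h$ takes only countably many values at points near which it is constant. The set $h(K_0)$ is also countable. By Step 2, every other value of $h$ is interior to $h(K)$. So the compact set $h(K)\subset\mathbb C$ has countable boundary. It therefore has no interior point, since each of the uncountably many rays from such a point would meet the boundary.

Steps 2 and 3 show that $h$ is locally constant on $K\setminus K_0$. ∎

**Lemma 2.** *Let $(z_0,w_0)$ be a non-isolated point of $C$. There is a deck transformation $\rho$ of $B$ such that $\phi\circ\rho=\phi$, and $w=\rho(z)$ for all $(z,w)\in C$ in a neighbourhood of $(z_0,w_0)$.*

*Proof.* By Lemma 1, $R(w)=R(z)+c$ on a neighbourhood of $(z_0,w_0)$ in $C$. This neighbourhood contains points outside the finite set $Z^2$, so $c\in i\mathbb R$.

Thus $R$ and $R+c$ are coverings $\mathbb T\to L$ of the same degree. By the lifting criterion, there is a continuous map $\rho:\mathbb T\to\mathbb T$ with
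$$R\circ\rho=R+c,\qquad\rho(z_0)=w_0.$$
It is real-analytic because the local inverses of $R$ are.

Since $R$ is injective near $w_0$, we have $w=\rho(z)$ for all $(z,w)\in C$ near $(z_0,w_0)$. There are infinitely many such points. So the real-analytic function $\phi\circ\rho-\phi$ has infinitely many zeros on $\mathbb T$, and vanishes identically.

Take $z\in\mathbb T\setminus Z$. Its iterates $\rho^k(z)$ lie in a single fibre of $\phi|_{\mathbb T}$, which is finite. But $R(\rho^k(z))=R(z)+kc$. Hence $c=0$, and $B\circ\rho=B$. ∎

## 4. Proof of (a) and (b)

Apply Lemma 2 to the $m$ points in (3). This gives $m$ distinct deck transformations that preserve $\phi$, so all deck transformations preserve $\phi$. Hence

$$B(z)=B(w)\ \Longrightarrow\ \phi(z)=\phi(w)\qquad(z,w\in\mathbb T). \tag{5}$$

Lemma 2 also shows that $\{(z,w)\in C:B(z)\ne B(w)\}$ has no accumulation point in the compact set $C$. Hence

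$$B(z)=B(w)\quad\text{for all but finitely many }(z,w)\in C. \tag{6}$$

**The factorization.** By (5), $\phi=\psi\circ B$ on $\mathbb T$ for some function $\psi$. Since $B'\neq 0$ on $\mathbb T$, this function is real-analytic, so it has a Laurent expansion converging near $\mathbb T$. For $k\ge0$, Cauchy's theorem gives
$$m\int_{\mathbb T}\psi(\zeta)\zeta^k\,d\zeta=\int_{\mathbb T}\phi\,B^kB'\,dz=0.$$
Thus $\psi$ extends holomorphically to a neighbourhood of $\overline{\mathbb D}$, and $\phi=\psi\circ B$ on $\overline{\mathbb D}$. By (6), $\psi$ has the FSI property. This proves (a).

**$N(\phi)=m$.** By (5), every fibre of $\phi|_{\mathbb T}$ is a union of fibres of $B|_{\mathbb T}$, each of which has $m$ points. By (6), all but finitely many nonempty fibres have exactly $m$ points.

**$o(\phi)=m$.** The $m$ deck transformations preserve $\phi$. Conversely, let $\rho$ be continuous with $\phi\circ\rho=\phi$. By (6), $B\circ\rho=B$ off a finite set, and by continuity this holds on all of $\mathbb T$. So $\rho$ is a deck transformation.

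**$b(\phi)=n(\phi)=m$.** Part (a) gives $m\le b(\phi)$. If $\phi=g\circ A$ with $A$ a Blaschke product of order $d$, then for each $a\in\mathbb D$ the function $\phi-\phi(a)$ is divisible by $A-A(a)$. It therefore has at least $d$ zeros in $\mathbb D$, counted with multiplicity. The argument principle gives $b(\phi)\le n(\phi)$.

In a disk slightly larger than $\overline{\mathbb D}$, the function $\phi$ has exactly $m$ zeros, all simple. By Rouché's theorem,

$$\phi-\phi(a)\text{ has at most $m$ zeros in }\overline{\mathbb D}\text{ for all }a\in\mathbb D\text{ near }\xi_1, \tag{7}$$

again counted with multiplicity. Since $\phi$ is open and $\phi(\mathbb T)$ has area zero, some such $a$ has $\phi(a)\notin\phi(\mathbb T)$. Hence $n(\phi)\le m$. This proves (b). ∎

## 5. Proof of (c)

The count of fibres above shows that the FSI property for $\phi$ and the condition $N(\phi)=1$ are each equivalent to $m=1$. It remains to show that $T_\phi$ is totally Abelian exactly when $m=1$. Both directions are standard, and we include them for completeness. For the first, see Deddens–Wong [5] and the proof in [6, Section 3].

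Suppose $m=1$, and let $X$ commute with $T_\phi$. Take $f\in\mathcal H$ and $a\in\mathbb D$ near $\xi_1$. By (7), $f-f(a)=(\phi-\phi(a))g$ for some $g\in\mathcal H$. Applying $X$ and evaluating at $a$ gives
$$(Xf)(a)=f(a)\,(X1)(a).$$
By the identity theorem, $Xf=(X1)f$ on $\mathbb D$. So the commutant consists of multiplication operators and is commutative.

Suppose $m\ge2$. Define
$$(Pf)(z)=\sum_{B(w)=B(z)}f(w),$$
counting multiplicities. For a polynomial $f$, this symmetric function of the roots is holomorphic near $\overline{\mathbb D}$. Cauchy–Schwarz and the substitution $\zeta=B(z)$ give
$$\int|Pf|^2\,d\mu\le m^2\int|f|^2\,d\mu,$$
both for $d\mu=|B'|\,|dz|$ on $\mathbb T$ and for $d\mu=|B'|^2\,dx\,dy$ on $\mathbb D$. Since $B'$ has no zeros near $\mathbb T$, these measures define equivalent norms on $H^2$ and $L_a^2$ respectively. Hence $P$ is bounded on $\mathcal H$.

Both $P$ and $T_z$ commute with $T_\phi=T_{\psi\circ B}$. They do not commute with each other, because $PT_z1$ is constant on the fibres of $B$, whereas $T_zP1=mz$ is injective. ∎

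## 6. An extension

The behaviour of $\phi$ away from $\overline{\mathbb D}$ was used only in Lemma 1. There the singularity at $\infty$ only contributed the countable set $K_0$. So more singularities can be allowed.

**Corollary.** *Let $S\subset\widehat{\mathbb C}\setminus\overline{\mathbb D}$ be compact and countable. Then (a), (b) and (c) hold for every nonconstant meromorphic function on $\widehat{\mathbb C}\setminus S$ with no pole in $\overline{\mathbb D}$.*

*Proof.* Let $S^*=\{1/\bar z:z\in S\}\subset\mathbb D$. In Lemma 1, impose (i) when $z,w\notin S$ and (ii) when $z,w\notin S^*$. Let $K_0$ be the set of points of $K$ with a coordinate in $S\cup S^*$.

The set $\widehat{\mathbb C}\setminus S$ is connected, so $\phi$ and $\tilde\phi$ have countable fibres. Since $S\cap S^*=\emptyset$, for each fixed $z$ one of the two conditions confines $w$ to a countable set. Hence $K_0$ is countable.

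In Step 1, condition (i) still applies when $|w|\le1$, and condition (ii) still applies when $|w|>1$. The rest of the proof is unchanged. ∎

For example, the corollary covers $e^{1/(z-2)}+e^{1/(z-3)}$, which lies outside the class treated in [4].
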